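\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathsf{E}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ii}[1]{\mathrm{I}\{#1\}}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varepsilon}
\newcommand{\vpi}{\varphi}

\begin{document}

\title[Sign patterns of derivatives and dual cones]{Convex cones defined by arbitrary sign patterns of generalized derivatives and the dual cones}
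\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the cone of functions on an arbitrary interval whose derivatives have prescribed signs for an arbitrary set $S$ of orders. The derivatives may be generalized ones, defined by measurable gauge functions. For finite $S$, we obtain an exact Taylor-type formula all of whose terms obey the sign conditions, list all the extreme rays, and describe the dual cone. However many gaps $S$ has, only polynomials and splines with a single knot occur. This extends a theorem of Pinelis, in which the orders are consecutive and the signs are equal, and removes its exceptional case. For infinite $S$, the extreme rays and the dual cone are characterized as well. In particular, for the usual derivatives and finite measures with bounded support, explicit polynomials and integrated exponentials suffice as test functions.
\end{abstract}

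\maketitle
\tableofcontents

\section{Introduction}

Many comparisons between random variables $\xi$ and $\eta$ take the form
\begin{equation}\label{eq:dom}
\E f(\xi)\ge\E f(\eta)\quad\text{for all }f\in\F,
\end{equation}
where $\F$ is a convex cone of functions. The pairs of measures so ordered make up the cone dual to $\F$. One would like to recognize them by trying only a small explicit family of test functions.

Pinelis \cite{Pin} found such a family for the cone $\F_+^{k:n}$ of functions on an interval $I$ whose derivatives of orders $k-1,\dots,n$ are nondecreasing. For $I=\R$ it consists of $\pm x^j$ with $j<k$, of $x^k$ if $k\le n$, and of $(x-t)_+^n$ with $t\in\R$. His theorem allows any interval and generalized derivatives with measurable gauge functions, and it extends results in \cite{KN,Zie,KS}. The orders $k,\dots,n+1$ of the constrained derivatives are there consecutive and finite in number, and all the signs agree.

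We remove these three restrictions. Take any set $S=\{s_0<s_1<\cdots\}$ of orders and any signs $\si_i=\pm1$, and let $\F$ be defined by
\[
\si_if^{(s_i)}\ge0\quad\text{for all }i.
\]
Arbitrary signs with finitely many consecutive orders were treated, for the usual derivatives on $[0,1]$, by Rakestraw \cite{Rak}, following McLachlan \cite{McL}. Amir and Ziegler \cite{AZ68} obtained a decomposition of the measures in the cone dual to an intersection of generalized convexity cones. We know of no earlier list of extreme rays or test functions for general patterns with gaps.

Gaps change the problem. When the orders are consecutive, each constrained derivative is monotone and so is smallest at a known endpoint. That is where one expands it. Below a gap, a constrained derivative can touch zero at inner points that depend on $f$, so no fixed expansion will do. For example, for nondecreasing functions on $\R$ with convex second derivative, the test functions turn out to be
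\begin{equation}\label{eq:example}
\pm1,\quad x,\quad (x-c)^3,\quad (x-t)_+^3,\quad (x-c)^3+(t-x)_+^3\ \ (t<c).
\end{equation}

We replace the Taylor expansion by Hermite interpolation at nodes chosen according to $f$, some of which may lie at singular or infinite endpoints. For any interval and any gauge functions, this gives the following.
\begin{enumerate}[label=(\roman*)]
\item For finite $S$, each $f\in\F$ has an exact expansion with one polynomial of each degree and one integral of splines with a single knot, all lying in $\F$ (Theorem~\ref{th:taylor}). The extreme rays are listed completely (Theorem~\ref{th:rays}).
\item For infinite $S$, the polynomial extreme rays are listed in the same way, and the others are characterized by a necessary and sufficient limit condition (Theorem~\ref{th:inf}).
\item For every $S$, these functions determine the dual cone. Only the polynomials of degree $<s_0$ are assumed to be integrable (Theorem~\ref{th:dual}, the main result).
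\end{enumerate}
For the usual derivatives, Theorem~\ref{th:unit} replaces the limit condition by an explicit list of test functions. It covers all finite measures with bounded support. On unbounded intervals it also covers measures with unbounded support, except when the signs $\si_i$ or $(-1)^{s_i}\si_i$ are constant. For the remaining infinite patterns we do not have an explicit parametrization of the nonpolynomial extreme rays.

Section~\ref{sec:def} contains the definitions, and Section~\ref{sec:green} deals with a single gap. The cones and their duals are described in Sections~\ref{sec:cones} and~\ref{sec:dual}. Earlier work is discussed further in Subsection~\ref{sec:rel}, and examples are given in Section~\ref{sec:ill}.

\section{Gauged derivatives and sign patterns}\label{sec:def}

Let $I\subseteq\R$ be an interval with endpoints $-\infty\le a<b\le\infty$. As in \cite{Pin}, the \emph{gauge functions} $w_0,w_1,\dots$ are positive Borel functions, bounded on compact subsets of $I$. The zeroth derivative in \cite{Pin} is $f/w_0$. Replacing $f$ by $f/w_0$ and each measure $\nu$ by $w_0\nu$, we may and do take $w_0=1$. The \emph{unit gauges} $w_j\equiv1$ give the usual derivatives.

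For $m\ge1$, let $\D^m$ consist of the functions $f=f^{(0)}$ on $I$ for which there are $f^{(1)},\dots,f^{(m-1)}$ with
\[
f^{(j)}(x)-f^{(j)}(y)=\int_y^xf^{(j+1)}w_{j+1}\qquad(x,y\in I,\ j\le m-2).
\]
Here $f^{(m-1)}$ is required to have bounded variation on compact subintervals of $I$, to be right-continuous on $I\setminus\{b\}$, and to be left-continuous at $b$ if $b\in I$. Let $L^mf$ be the Stieltjes measure $\d f^{(m-1)}$; it has no mass at $a$ or $b$.

The kernel $\PP^{<m}$ of $L^m$ has dimension $m$, and its members will be called \emph{polynomials} of degree $<m$. Put $\PP^{<0}=\{0\}$. Let $p_{c,j}$ be the polynomial of degree $j$ with $p_{c,j}^{(i)}(c)=\ii{i=j}$. It is a $j$-fold integral of the gauges and has the sign of $(x-c)^j$. Repeated integration gives, for $f\in\D^m$ and $c\in(a,b)$,
\begin{equation}\label{eq:T}
\begin{gathered}
f=\sum_{j<m}f^{(j)}(c)\,p_{c,j}+\int\tau_{c,t}\,L^mf(\d t),\\
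\tau_{c,t}(x):=p_{t,m-1}(x)\big(\ii{c<t\le x}-\ii{x<t\le c}\big),
\end{gathered}
\end{equation}
with the corresponding formulas for the derivatives of order $<m$. Note that $L^m\tau_{c,t}=\delta_t$. Likewise, if $j<m$ and $f^{(i)}(c)=0$ for all $i<j$, then
\begin{equation}\label{eq:loc}
f(x)=\big(f^{(j)}(c)+o(1)\big)\,p_{c,j}(x)
\end{equation}
as $x\downarrow c$, and also as $x\uparrow c$ if $f^{(j)}$ is continuous at $c$.

A \emph{pattern} is a nonempty set $S=\{s_0<s_1<\cdots\}\ne\{0\}$ of nonnegative integers together with signs $\si_i=\pm1$. Put $k:=s_0$. If $S$ is finite, let $N=s_r$ be its largest element; otherwise put $r:=\infty$. Write
\[
D_if:=\si_if^{(s_i)},\quad M_if:=(D_if)\,w_{s_i}\,\d x\quad(i<r),\qquad M_rf:=\si_rL^Nf\quad(r<\infty).
\]
For finite $S$, the cone $\F$ consists of all $f\in\D^N$ with $D_if\ge0$ for $i<r$ and $M_rf\ge0$. For infinite $S$, it consists of all $f\in\bigcap_m\D^m$ with $D_if\ge0$ for all $i$.

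Fix $z\in(a,b)$ and let
\[
\F_z:=\{f\in\F\colon f^{(j)}(z)=0\text{ for all }j<k\}.
\]
Then $\F=\PP^{<k}+\F_z$. Integrating $k$ times from $z$, we see that every $f\in\F_z$ satisfies
\begin{equation}\label{eq:sign}
\si_0f(x)\ge0\ \text{ for }x\ge z,\qquad(-1)^k\si_0f(x)\ge0\ \text{ for }x<z.
\end{equation}
A nonzero $f\in\F_z$ is \emph{extreme} if the conditions $g\in\F_z$ and $f-g\in\F_z$ force $g$ to be a multiple of $f$.

\section{Green operators with nodes in the closed interval}\label{sec:green}

In this section $m\ge1$ is fixed, $L:=L^m$, and $U:=\PP^{<m}$, with any norm. Functions are considered on $(a,b)$ only, and $\mu$ is a nonnegative measure that is finite on compact subsets of $(a,b)$.

\subsection{Definition of the Green operators}

A \emph{node set} is a finite multiset $X$ of points of $[a,b]$. Let $|X|$ be its size and $X^\circ$ its part in $(a,b)$. Call $X$ \emph{inner} if $X=X^\circ$. We write $c^\ell$ for $\ell$ copies of $c$, and $X+y$ for $X$ with a copy of $y$ added. A function $h$ \emph{vanishes on} an inner set $X$ if $h^{(j)}(c)=0$ whenever $j$ is less than the multiplicity of $c$ in $X$.

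Rolle's theorem holds whenever $h^{(1)}$ is continuous, since $w_1>0$. So a nonzero member of $U$ has at most $m-1$ zeros, counting multiplicities. Therefore, for inner $X$ with $|X|=m$ and $h\in\D^m$, there is a unique $H_Xh\in U$ such that
\[
R_Xh:=h-H_Xh
\]
vanishes on $X$. For inner $Y$ with $|Y|=m-1$, there is a unique $\omega_Y\in U$ that vanishes on $Y$ and has $\omega_Y^{(m-1)}=1$. Put $\chi_X(x):=(-1)^{\#\{y\in X\colon y>x\}}$.

\begin{lemma}\label{lem:sign}
Let $Lh\ge0$, and let $X$ and $Y$ be inner, with $|X|=m$ and $|Y|=m-1$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item $\chi_XR_Xh\ge0$, and $\chi_Y\omega_Y>0$ off $Y$.
\item If $a<y<y'<b$, then $R_{Y+y}h-R_{Y+y'}h=\gamma\,\omega_Y$ with $\gamma\ge0$. Hence $|R_Xh(x)|$ does not decrease when a node is moved farther from $x$ on the same side of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:sign}]
(i) We show by induction on $m$ that $\chi_Xh\ge0$ if $h$ vanishes on $X$. For $m=1$ and $X=\{c\}$, the function $h$ is nondecreasing, and the claim holds even under the weaker assumption $h(c-)\le0\le h(c)$.

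For $m\ge2$, form $X_1$ by lowering each multiplicity in $X$ by one and adding a zero $\zeta$ of $h^{(1)}$ from each interval $(c,c')$ between adjacent distinct nodes. If $m=2$, this is a zero in the weaker sense. By induction, with the gauges shifted, $\chi_{X_1}h^{(1)}\ge0$. Now $\chi_{X_1}=\chi_X$ on each $(c,\zeta)$ and to the right of $X$, while $\chi_{X_1}=-\chi_X$ on each $(\zeta,c')$ and to the left of $X$. Integrating $h^{(1)}w_1$ from the adjacent node of $X$ gives the claim.

The claim for $m-1$ applies to $\omega_Y$, which has no zeros off $Y$.

(ii) The difference is in $U$ and vanishes on $Y$, so it equals some $\gamma\omega_Y$. On $(y,y')$ we have $\chi_{Y+y}=\chi_Y=-\chi_{Y+y'}$, so $\gamma\ge0$ by (i). The last assertion follows by multiplying the identity by $\chi_Y(x)$.
\end{proof}

Now let $X$ be any node set of size $m$. The notation $X'\to X$ will mean that $X'$ arises from $X$ by replacing each node at $a$ or $b$ by an inner point, and that these points tend to the respective endpoints. Take any $h$ with $Lh=\mu$ and define
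\begin{equation}\label{eq:G}
G_X\mu(x):=\lim_{X'\to X}|R_{X'}h(x)|\in[0,\infty].
\end{equation}
The limit is monotone by Lemma~\ref{lem:sign} and does not depend on the choice of $h$. By \eqref{eq:T}, Lemma~\ref{lem:sign}(i), and monotone convergence,
\begin{equation}\label{eq:kernel}
G_X\mu=\int G_X\delta_t\;\mu(\d t).
\end{equation}

Call a node set \emph{even} if all its inner nodes have even multiplicity. Its \emph{sign} is $(-1)^\beta$, where $\beta$ is the multiplicity of $b$. If $X$ is even and has sign $\vp$, then $G_X\mu=\vp\lim R_{X'}h$. If, in addition, $g:=G_X\mu$ is finite at $m$ distinct points, then $H_{X'}h$ converges in $U$. In that case
\begin{equation}\label{eq:props}
g<\infty\text{ on }(a,b),\quad Lg=\vp\mu,\quad g\text{ vanishes on }X^\circ,\quad H_{X'}g\to0.
\end{equation}

\subsection{Choice of the nodes}

\begin{proposition}\label{prop:exist}
Let $h\in\D^m$, $h\ge0$, $\vp=\pm1$, and $\mu:=\vp Lh\ge0$. Then there is a nonnegative $u\in U$ for which one of the following holds.
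\begin{enumerate}[label=\emph{(\roman*)}]
\item $h=u+G_X\mu$ for some even node set $X$ of size $m$ and sign $\vp$.
\item $m$ is even, $\vp=1$, and, for some atom $c$ of $\mu$ and some $\lambda\in[0,\mu(\{c\})]$,
\[
h=u+G_{c^m}(\mu-\lambda\delta_c)+\lambda\,G_{a^m}\delta_c.
\]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
If $m=1$, take $u=\inf h$, with $X=\{a\}$ for $\vp=1$ and $X=\{b\}$ for $\vp=-1$. Let $m\ge2$.

\emph{Step 1: regularization.} Take compact intervals $J_n=[a_n,b_n]$ increasing to $(a,b)$. Approximate $h^{(m-1)}$ closely enough in $L^1(J_n,w_{m-1}\d x)$ by a continuous strictly monotone function, integrate $m-1$ times, and add a small constant. This gives $h_n\in\D^m$ such that $h_n\ge0$ on $J_n$, the function $\vp h_n^{(m-1)}$ is continuous and strictly increasing, and $h_n^{(j)}\to h^{(j)}$ locally uniformly for $j\le m-2$. By monotonicity, if $\zeta_n\to c\in(a,b)$, then all limit points of $h_n^{(m-1)}(\zeta_n)$ lie between $h^{(m-1)}(c-)$ and $h^{(m-1)}(c)$.

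\emph{Step 2: nodes on $J_n$.} Let $u_n$ maximize $\int_{J_n}u$ over the compact set of those $u\in U$ with $0\le u\le h_n$ on $J_n$. Put $g:=h_n-u_n$. Count the zeros of $g$ in $J_n$ with multiplicities, each at most $m$. There are at most $m$ of them, by Rolle's theorem and the strict monotonicity of $g^{(m-1)}$.

Suppose there are fewer. By \eqref{eq:loc}, the zeros in $(a_n,b_n)$ have even multiplicities. Add copies of $a_n$ to the zeros to get a set $Y$ of size $m-1$. Then $\omega_Y$ has constant sign on $J_n$, and $|\omega_Y|\le Cg$ there for some $C$, again by \eqref{eq:loc}. So $u_n+|\omega_Y|/C$ contradicts the choice of $u_n$.

Thus the zeros form a set $X_n$ of size $m$, and $u_n=H_{X_n}h_n$. Lemma~\ref{lem:sign}(i) gives $\chi_{X_n}=\vp$ on $J_n\setminus X_n$. Hence the nodes in $(a_n,b_n)$ have even multiplicities, and the multiplicity $\beta$ of $b_n$ satisfies $(-1)^\beta=\vp$. Along a subsequence, $u_n\to u$ with $0\le u\le h$, and $X_n$ converges node by node to an even set $X\subseteq[a,b]$ of sign $\vp$.

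\emph{Step 3: confluence.} Suppose inner sets $Z_n$ of size $m$ converge node by node to an inner set $Z$, and $v_n:=H_{Z_n}h_n\to v$. Apply Rolle's theorem to $h_n-v_n$ within each cluster of nodes. It shows that $h-v$ vanishes on $Z$, with one exception. If $Z=c^m$, the last condition is replaced by the statement that $0$ lies between $(h-v)^{(m-1)}(c-)$ and $(h-v)^{(m-1)}(c)$.

The sequence $v_n$ is always bounded. Otherwise the same argument, applied to $(h_n-v_n)/\|v_n\|$, would produce a nonzero member of $U$ vanishing on $Z$. So $H_{Z_n}h_n\to H_Zh$ unless $Z=c^m$ for an atom $c$ of $\mu$.

\emph{Step 4: the limit.} Suppose first that $X$ is not of the form $c^m$ with $c$ an atom of $\mu$. Fix $x$, and take points $a',b'$ that are not atoms, with $x$ and $X^\circ$ inside $(a',b')$. Form $X'$ from $X$ by putting $a',b'$ in place of $a,b$. Form $X_n'$ from $X_n$ by putting $a',b'$ in place of the nodes that tend to $a,b$. By Lemma~\ref{lem:sign}(ii), for large $n$,
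\[
|R_{X_n'}h_n(x)|\le|R_{X_n}h_n(x)|\le h_n(x).
\]
Step 3 yields $|R_{X'}h(x)|\le h(x)$, and so $G_X\mu\le h$. By \eqref{eq:props}, $h-G_X\mu$ is a nonnegative member of $U$. This gives (i).

Suppose now that $X=c^m$ with $c$ an atom. Then $m$ is even and $\vp=1$. By Step 3, $\lambda:=(h-u)^{(m-1)}(c)$ lies in $[0,\mu(\{c\})]$. Since $G_{a^m}\delta_c(x)=p_{c,m-1}(x)\,\ii{x\ge c}$, the function $h-u-\lambda G_{a^m}\delta_c$ vanishes on $c^m$. Its image under $L$ is $\mu-\lambda\delta_c\ge0$. This gives (ii).
\end{proof}

\subsection{Absence of polynomial minorants}

\begin{proposition}\label{prop:rigid}
Let $X$ be even, $|X|=m$, and let $h=G_X\mu$ be finite. If $u\in U$ and $|u|\le Ch$ for a constant $C$, then $u=0$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
By \eqref{eq:loc} and \eqref{eq:props}, $u$ vanishes on $X^\circ$. So it suffices to prove the following statement, in which $X$ need not be even.

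\emph{Let $|X|=m$, let $Lh$ have constant sign, and let $H_{X'}h\to0$ as $X'\to X$. If $u\in U$ vanishes on $X^\circ$ and $u=O(|h|)$ at each endpoint that belongs to $X$, then $u=0$.}

We use induction on the number of nodes at the endpoints. If there are none, $u$ has $m$ zeros and so is $0$. Otherwise let $X=Y+a$; the argument for $b$ is the mirror image.

Let $y\in(a,b)$ lie to the left of $X^\circ$, and let $x>y$. By Lemma~\ref{lem:sign}, $R_{Y'+y}h(x)$ has a monotone limit as $Y'\to Y$. This limit lies between $0$ and $\lim R_{X'}h(x)=h(x)$. So $H_{Y'+y}h$ tends to some $q_y\in U$, and
\[
q_y(y)=h(y),\qquad|q_y|\le|h|\ \text{ on }(y,b),\qquad q_y\to0\ \text{ as }y\downarrow a.
\]
The difference $H_{Y'+y}h-H_{Y'+y'}h$ is a multiple of $\omega_{Y'}$. Let $Y'\to Y$ and $y'\to a$ along a sequence for which $\omega_{Y'}/\|\omega_{Y'}\|$ has a limit $\omega$. We get $q_y=\gamma(y)\,\omega$, where $\omega\ne0$ does not depend on $y$ and vanishes on $X^\circ$. Thus
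\[
h(y)=\gamma(y)\,\omega(y)\ \text{ near }a,\qquad\gamma(a+)=0.
\]

If $\gamma=0$ near $a$, then $u=0$ near $a$, and so $u=0$. Otherwise choose $y<y_0$ with $0<|\gamma(y)|\le|\gamma(y_0)|/2$ and $\omega(y)\ne0$, and put $\tilde h:=h-q_y$. At $a$ we have $\tilde h\sim-\gamma(y)\omega$ and $u=o(|\omega|)$. On $(y_0,b)$ we have $|\gamma(y_0)\omega|\le|h|$, and therefore $|\tilde h|\ge|h|/2$. So both $u$ and $\omega$ are $O(|\tilde h|)$ at each endpoint that belongs to $X$. Also $H_{Y'+y}\tilde h\to0$.

The induction hypothesis now applies to the set $Y+y$, the function $\tilde h$, and the polynomial $u-\omega\,u(y)/\omega(y)$. Hence $u$ is a multiple of $\omega$. Since $u=o(|\omega|)$ at $a$, it is $0$.
\end{proof}

\subsection{Nonnegative polynomials}

For an even node set $Y$ of size $d\ge1$, put $\pi_Y:=G_Y(w_d\,\d x)$, where $G_Y$ is the Green operator of order $d$. Put $\pi_\emptyset:=1$. When finite, $\pi_Y$ is a nonnegative polynomial of degree $d$. For $d<m$, call a finite $\pi_Y$ \emph{primitive} if no $u\in U$ of degree $>d$ satisfies $|u|\le\pi_Y$. This is automatic if $d=m-1$.

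\begin{corollary}\label{cor:poly}
Every nonnegative $u\in U$ is a sum of positive multiples of finite functions $\pi_Y$ with $|Y|<m$, at most one of each degree. The extreme rays of the cone $U_+:=\{u\in U\colon u\ge0\}$ are exactly those spanned by the primitive $\pi_Y$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
If $u$ has degree $d\ge1$, apply Proposition~\ref{prop:exist} with $d$ in place of $m$. It writes $u$ as a positive multiple of some $\pi_Y$ plus a nonnegative polynomial of lower degree. The first assertion follows by induction, and it shows that each extreme ray contains some $\pi_Y$.

If $\pi_Y$ is not primitive, then $\pi_Y=\frac12(\pi_Y+u)+\frac12(\pi_Y-u)$ with $u$ as in the definition, so it is not extreme. If it is primitive and $0\le u\le\pi_Y$, then $u-\theta\pi_Y\in\PP^{<|Y|}$ for some $\theta$. This polynomial is $0$ by Proposition~\ref{prop:rigid}.
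\end{proof}

\begin{remark}\label{rem:unit}
For unit gauges these objects are explicit. Let $Z$ consist of the finite nodes of $X$, and let $H_Z$ be Hermite interpolation by polynomials of degree $<|Z|$. If $X$ does not contain both $-\infty$ and $\infty$, then
\begin{equation}\label{eq:explicit}
G_X\delta_t=|\psi_t-H_Z\psi_t|,\qquad
\psi_t(x):=\frac{(x-t)^{m-1}}{(m-1)!}\times
\begin{cases}\ii{x\ge t}&\text{if }\infty\notin X,\\ \ii{x<t}&\text{if }\infty\in X.\end{cases}
\end{equation}
Indeed, let the infinite node have multiplicity $\beta$, and replace it by a distant point $y$. Then $\psi_t$ vanishes near $y$, and its interpolant is $(1-x/y)^\beta q_y(x)$ with $q_y\to H_Z\psi_t$.

Suppose that $X$ is even and $\infty\in X$. Moving the other nodes at the endpoints inward and using \eqref{eq:explicit}, we find that $\liminf_{t\to\infty}G_X\delta_t(x)>0$ for $x\notin X$. Hence
\begin{equation}\label{eq:tail}
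G_X\mu<\infty\ \implies\ \mu\text{ is finite near }\infty.
\end{equation}
Also, if $G_X\delta_t$ is finite, then \eqref{eq:explicit} and a passage to the limit show that its $(m-1)$st derivative vanishes on $(t,\infty)$. The symmetric statements hold at $-\infty$. Since that derivative jumps at $t$, the function $G_X\delta_t$ is not finite if $X$ contains both infinite points.

By \eqref{eq:tail}, $\pi_Y$ is finite exactly when all nodes of $Y$ are finite, and then $\pi_Y(x)=\prod_{y\in Y}|x-y|/|Y|!$. It is primitive if and only if $|Y|=m-1$ or $I$ is unbounded.
\end{remark}

\section{Convex cones defined by sign patterns}\label{sec:cones}

\subsection{Elementary functions}

For $i<r$, we use Section~\ref{sec:green} with the order $m_i:=s_{i+1}-s_i$ and the gauges $w_{s_i+1},w_{s_i+2},\dots$. For this order and these gauges,
\[
L(D_if)=\si_i\si_{i+1}\,M_{i+1}f.
\]
Call a node set $X_i$ \emph{admissible} if it is even, has size $m_i$, and has sign $\si_i\si_{i+1}$.

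Given admissible $X_0,\dots,X_{q-1}$ and a prescribed $M_q\vpi$, define successively
\begin{equation}\label{eq:lift}
D_i\vpi:=G_{X_i}M_{i+1}\vpi\qquad(i=q-1,\dots,0),
\end{equation}
and then integrate $k$ times from $z$. If all the functions \eqref{eq:lift} are finite, this determines a function $\vpi$, which we call the \emph{lift} of the prescribed data. There are two basic cases.
\begin{itemize}
\item An \emph{elementary polynomial} is the lift of $D_q\vpi=\pi_Y$, where $q<r$ and $|Y|<m_q$. Its degree is $s_q+|Y|$. It is called \emph{primitive} if $\pi_Y$ is primitive for the order $m_q$.
\item For $r<\infty$, an \emph{elementary spline} is the lift of $M_r\vpi=\delta_t$, where $t\in(a,b)$. It is a polynomial of degree $<N$ on each side of its \emph{knot} $t$.
\end{itemize}
These functions extend to $I$, and they belong to $\F_z$ by \eqref{eq:props}. A closed finite-dimensional cone containing no line is generated by its extreme rays. So, by Corollary~\ref{cor:poly}, every elementary polynomial is a finite positive combination of primitive ones, and a nonprimitive one is not extreme.

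\begin{lemma}\label{lem:descent}
Let $g\in\F_z$ and $f-g\in\F_z$. If $X_i$ is admissible and $D_if=G_{X_i}M_{i+1}f$, then $D_ig=G_{X_i}M_{i+1}g$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:descent}]
Both $D_ig$ and $G_{X_i}M_{i+1}g$ lie between $0$ and $D_if$. Their difference is a polynomial of degree $<m_i$, so it is $0$ by Proposition~\ref{prop:rigid}.
\end{proof}

\subsection{Generalized Taylor expansion and extreme rays for finite patterns}

\begin{theorem}\label{th:taylor}
Let $S$ be finite. Every $f\in\F$ can be written as
\begin{equation}\label{eq:taylor}
f=p+\sum_{j=k}^{N-1}P_j+\int Q_t\;M_rf(\d t),
\end{equation}
with the integral converging absolutely at each point of $I$. Here $p\in\PP^{<k}$, and $P_j$ is $0$ or a positive multiple of an elementary polynomial of degree $j$. For $M_rf$-almost all $t$, the function $Q_t$ is the elementary spline with knot $t$ and with node sets independent of $t$. The only exception is that, for one value of $t$, it may be a convex combination of two elementary splines with that knot.
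\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:taylor}]
We may assume that $f\in\F_z$. If $r=0$, the assertion is \eqref{eq:T}. Otherwise Proposition~\ref{prop:exist} gives, on $(a,b)$,
\begin{equation}\label{eq:levels}
D_if=u_i+G_{X_i}M_{i+1}f\qquad(i<r),
\end{equation}
with $X_i$ admissible and $u_i$ a nonnegative polynomial of degree $<m_i$. The measures $M_if$ with $i<r$ have no atoms. So case (ii) of the proposition can occur only for $i=r-1$, and it accounts for the exceptional $t$.

Expand each $u_i$ by Corollary~\ref{cor:poly}, and substitute the identities \eqref{eq:levels} into one another, using \eqref{eq:kernel} and Tonelli's theorem. All terms are nonnegative and are bounded by the left-hand sides. So the polynomial terms are finite for every $i$. For almost all $t$, each function \eqref{eq:lift} arising from $\delta_t$ is finite at $m_i$ chosen points, and hence everywhere by \eqref{eq:props}. Integrating $k$ times from $z$ gives \eqref{eq:taylor} on $(a,b)$. The convergence there is absolute by \eqref{eq:sign}.

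To reach an endpoint that belongs to $I$, write $Q_t=\si_r\tau_{z,t}+q_t$, with $\tau_{z,t}$ taken for $m=N$ and $q_t\in\PP^{<N}$. On a compact interval $K\subseteq I$ containing $z$, the functions $\tau_{z,t}$ are uniformly bounded, and they vanish for $t\notin K$. Absolute convergence at $N$ inner points therefore gives $\int\|q_t\|\,M_rf(\d t)<\infty$. So \eqref{eq:taylor} extends to $I$ by dominated convergence.
\end{proof}

The same argument shows that, for any Borel set $A$, the function $\int_AQ_t\,M_rf(\d t)$ is in $\F_z$, and its image under $M_r$ is the restriction of $M_rf$ to $A$.

\begin{theorem}\label{th:rays}
Let $S$ be finite. The extreme members of $\F_z$ are exactly the positive multiples of the primitive elementary polynomials and of the elementary splines.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:rays}]
Let $g\in\F_z$ and $f-g\in\F_z$. If $f$ is an elementary spline, then $0\le M_rg\le\delta_t$, so $M_rg=\theta M_rf$ for some $\theta$. If $f$ is a primitive elementary polynomial, then $M_{q+1}g=0$ and $0\le D_qg\le\pi_Y$, so $D_qg=\theta D_qf$ by Corollary~\ref{cor:poly}. In either case, repeated use of Lemma~\ref{lem:descent} gives $g=\theta f$.

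Conversely, let $f$ be extreme. Then every term in \eqref{eq:taylor} is a multiple of $f$. If some $P_j\ne0$, then $f$ is a multiple of an elementary polynomial, which must be primitive. Otherwise the restriction of $M_rf$ to any Borel set is a multiple of $M_rf$. So $M_rf$ is a point mass, and $f$ is a multiple of an elementary spline.
\end{proof}

\subsection{Infinite patterns}

Let $S$ be infinite. Its \emph{$j$th truncation} is the finite pattern $(s_i,\si_i)_{i\le j}$. Call a nonzero $f\in\F_z$ \emph{flat} if there are admissible $X_0,X_1,\dots$ with
\[
D_if=G_{X_i}M_{i+1}f\quad\text{for all }i.
\]
As in the proof of Theorem~\ref{th:taylor}, we then have $f=\int Q_{j,t}\,M_jf(\d t)$ for all $j\ge1$. Here $Q_{j,t}$ is the elementary spline of the $j$th truncation with knot $t$ and node sets $X_0,\dots,X_{j-1}$. Call such an $f$ \emph{pure} if, in addition,
\begin{equation}\label{eq:pure}
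\lim_{j\to\infty}\int\big|Q_{j,t}(x)f(y)-Q_{j,t}(y)f(x)\big|\,M_jf(\d t)=0\quad\text{for all }x,y\in(a,b).
\end{equation}
This says that the splines representing $f$ become proportional to $f$ on average. Flatness alone does not imply extremality. For example, $e^x+e^{2x}$ is flat in the cone of absolutely monotone functions on $\R$.

\begin{theorem}\label{th:inf}
Let $S$ be infinite.
\begin{enumerate}[label=\emph{(\roman*)}]
\item The extreme members of $\F_z$ are exactly the positive multiples of the primitive elementary polynomials and the pure functions.
\item Every $f\in\F_z$ is a mixture $\int\vpi\,\rho(\d\vpi)$ of extreme members, with a finite measure $\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:inf}]
We first record a compactness property. Let $g_n$ belong to the cone $\F_z$ of the $j_n$th truncation, where $j_n\to\infty$. Suppose that, for each $i$ and each compact interval $K\subseteq I$, the numbers $M_ig_n(K)$ are bounded for large $n$. By \eqref{eq:T}, $D_ig_n$ is a polynomial of degree $<m_i$ plus a remainder. The remainder and its derivatives of order $<m_i$ are bounded on $K$ by a constant times $M_{i+1}g_n(K)$. The polynomials are then bounded in $L^1(K,w_{s_i}\d x)$, and hence in any norm. So the derivatives of each order of the $g_n$ are bounded on $K$ for large $n$, and therefore also equicontinuous. Thus a subsequence converges, locally uniformly on $I$ with all derivatives, to a member of $\F_z$.

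(i) Primitive elementary polynomials are extreme by the proof of Theorem~\ref{th:rays}. Let $f$ be pure, and let $g,f-g\in\F_z$. By Lemma~\ref{lem:descent}, $g=\int Q_{j,t}\,M_jg(\d t)$, and $0\le M_jg\le M_jf$. So \eqref{eq:pure} gives $g(x)f(y)=g(y)f(x)$, and $g$ is a multiple of $f$.

Conversely, let $f$ be extreme. Proposition~\ref{prop:exist} gives \eqref{eq:levels} for all $i$. If some $u_q\ne0$, lift one term of its expansion in Corollary~\ref{cor:poly}. This gives a positive multiple $P$ of an elementary polynomial with $f-P\in\F_z$. So $f$ is a multiple of that polynomial, which must be primitive.

If all the $u_i$ vanish, then $f$ is flat. Fix $x$ and $y$, and put
\[
A_j:=\{t\colon Q_{j,t}(x)f(y)>Q_{j,t}(y)f(x)\},\qquad g_j:=\int_{A_j}Q_{j,t}\,M_jf(\d t).
\]
Without the absolute value, the integral in \eqref{eq:pure} would be $0$. So that integral equals $2\big(g_j(x)f(y)-g_j(y)f(x)\big)$. Both $g_j$ and $f-g_j$ lie in the cone of the $j$th truncation. By compactness, every subsequence of $(g_j)$ has a further subsequence converging to some $g$ with $g,f-g\in\F_z$. This $g$ is a multiple of $f$, and \eqref{eq:pure} follows.

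(ii) Give $\bigcap_m\D^m$ the metrizable topology of locally uniform convergence of all derivatives. Let compact intervals $K_n$ exhaust $I$. Choose $\alpha_{in}>0$ so that the functional
\[
\Phi(g):=\sum_{i,n}\alpha_{in}\,M_ig(K_n)\qquad(g\in\F_z)
\]
satisfies $\Phi(f)\le1$. It is additive, positively homogeneous, lower semicontinuous, and positive for $g\ne0$. By the compactness property, the convex set $\{\Phi\le1\}$ is compact.

A nonzero extreme point $\vpi$ of this set has $\Phi(\vpi)=1$. It is extreme in $\F_z$, since a decomposition $\vpi=g+h$ with $g,h\ne0$ makes $\vpi$ a convex combination of $g/\Phi(g)$ and $h/\Phi(h)$. It remains to apply Choquet's theorem \cite{Phe}: each point of a compact metrizable convex subset of a locally convex space is the barycenter of a probability measure on the extreme points.
\end{proof}

\section{\texorpdfstring{Convex cone dual to $\F$}{Convex cone dual to F}}\label{sec:dual}

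\subsection{Dual cone}

Let $\nu_1$ and $\nu_2$ be nonnegative $\sigma$-finite Borel measures on $I$, and put $\nu_l(f):=\int f\,\d\nu_l$. We write $\nu_1\succcurlyeq\nu_2$ on a class of functions if $\nu_1(f)\ge\nu_2(f)$ for each $f$ in the class for which both integrals exist in $[-\infty,\infty]$.

\begin{theorem}\label{th:dual}
Take any interval, any gauge functions, and any pattern. Suppose that the members of $\PP^{<k}$ are integrable with respect to $\nu_1$ and $\nu_2$. Then $\nu_1\succcurlyeq\nu_2$ on $\F$ if and only if the following three conditions hold:
\begin{enumerate}[label=\emph{(\roman*)}]
\item $\nu_1(p)=\nu_2(p)$ for all $p\in\PP^{<k}$;
\item $\nu_1\succcurlyeq\nu_2$ on the primitive elementary polynomials;
\item $\nu_1\succcurlyeq\nu_2$ on the elementary splines if $S$ is finite, and on the pure functions if $S$ is infinite.
\end{enumerate}
\end{theorem}

By Theorems~\ref{th:rays} and~\ref{th:inf}, no test function in (ii) or (iii) is a sum of two nonproportional members of $\F_z$.

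\begin{proof}[Proof of Theorem~\ref{th:dual}]
The conditions are necessary, since $\F$ contains the test functions and $\pm p$ for $p\in\PP^{<k}$.

Assume that they hold, and take $f\in\F$ for which both integrals exist. By (i), we may assume that $f\in\F_z$. By Theorem~\ref{th:taylor} or Theorem~\ref{th:inf}, $f=\int\vpi\,\rho(\d\vpi)$, where $\rho$ is $\sigma$-finite and $\vpi$ runs over positive multiples of the functions in (ii) and (iii). By \eqref{eq:sign}, all these functions have the same sign at any given point. So the positive and negative parts satisfy $f_\pm=\int\vpi_\pm\,\rho(\d\vpi)$. Tonelli's theorem gives
\[
\nu_l(f_\pm)=\int\nu_l(\vpi_\pm)\,\rho(\d\vpi)\qquad(l=1,2).
\]
For each $l$, one of these two numbers is finite. Hence $\nu_l(\vpi)$ exists for $\rho$-almost all $\vpi$, and $\nu_l(f)=\int\nu_l(\vpi)\,\rho(\d\vpi)$. Now integrate the inequality $\nu_1(\vpi)\ge\nu_2(\vpi)$.
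\end{proof}

\subsection{Infinite patterns with unit gauges}

Call a pattern \emph{free} on $I$ if both of the following hold:
\begin{itemize}
\item if $b=\infty$, then $\si_i$ does not depend on $i$;
\item if $a=-\infty$, then $(-1)^{s_i}\si_i$ does not depend on $i$.
\end{itemize}
On a bounded interval every pattern is free. An \emph{elementary exponential} is the lift of $D_q\vpi(x)=e^{\lambda x}$. Here we require that $\si_i\si_q\lambda^{s_i-s_q}>0$ for all $i>q$, and that either $\lambda<0$ and $b=\infty$, or $\lambda>0$ and $a=-\infty$.

\begin{theorem}\label{th:unit}
Let $S$ be infinite and let the gauges be unit.
\begin{enumerate}[label=\emph{(\Roman*)}]
\item If the pattern is not free, then the pure functions are exactly the positive multiples of the elementary exponentials.
\item If the pattern is free and $\nu_1,\nu_2$ are finite measures with bounded support, then condition \emph{(iii)} of Theorem~\ref{th:dual} can be omitted.
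\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:unit}]
Each derivative of a function $f\in\F$ is monotone near each endpoint, because some higher derivative has constant sign.

(I) Suppose that $b=\infty$, $f\in\F$, and $h:=D_qf$ is integrable at $\infty$. By eventual monotonicity, $h,h',h'',\dots$ all tend to $0$ there. Integrating from $\infty$ a high derivative of constant sign, we find that $(-1)^jh^{(j)}\ge0$ for all $j$. By Bernstein's theorem \cite[Chapter~IV]{Wid}, such a function is the Laplace transform of a unique nonnegative measure on $[0,\infty)$. Since $h(\infty)=0$, we get
\begin{equation}\label{eq:laplace}
D_qf(x)=\int_{(-\infty,0)}e^{\lambda x}\,\kappa(\d\lambda)\qquad(x>a)
\end{equation}
for a unique $\kappa\ge0$. The symmetric statement holds at $-\infty$.

Let $f$ be pure. As the pattern is not free, an infinite endpoint, say $\infty$, has odd multiplicity in some $X_{q-1}$. By \eqref{eq:tail}, $D_qf$ is integrable at $\infty$, so \eqref{eq:laplace} holds with $\kappa\ne0$. This forces $\si_i\si_q(-1)^{s_i-s_q}=1$ for $i>q$. So any splitting of $\kappa$ lifts to a splitting of $f$ within $\F_z$. Since $f$ is extreme, $\kappa$ is a point mass.

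Conversely, let $f$ be an elementary exponential, say with $\lambda<0$, and let $g,f-g\in\F_z$. Then \eqref{eq:laplace} applies to $g$ and to $f-g$. By uniqueness, $D_qg=\theta D_qf$ for some $\theta$, and Lemma~\ref{lem:descent} gives $g=\theta f$. So $f$ is extreme. It is not a polynomial, so it is pure.

(II) Assume conditions (i) and (ii) of Theorem~\ref{th:dual}. Theorem~\ref{th:taylor}, applied to a high truncation, shows that $\nu_1(P)\ge\nu_2(P)$ for every polynomial $P\in\F$.

Take $f\in\F$ for which both integrals exist. For $0<\theta<1$, the function $f_\theta(x):=f(z+\theta(x-z))$ obeys the pattern on the closure of $I$ in $\R$. Since $f$ is monotone near the endpoints, $(f_\theta)_\pm\le C+f_\pm$ on any given bounded part of $I$, with $C$ independent of $\theta$. By dominated convergence and Fatou's lemma, $\nu_l(f_\theta)\to\nu_l(f)$ as $\theta\uparrow1$. So we may assume that $I$ is closed. It then suffices to approximate $f$ by polynomials in $\F$, uniformly on the supports.

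The $s$th derivative of a Bernstein polynomial of $f$ on a compact interval is a combination of $s$th differences of $f$, with coefficients that are nonnegative on that interval. So these polynomials obey the pattern there, and they converge uniformly to $f$. This settles the case of bounded $I$.

Otherwise, after a reflection and a shift, $I=[0,\infty)$ or $I=\R$. All the $\si_i$ are then equal, and if $I=\R$, all the $s_i$ have the same parity. Let the supports lie in $[-T,T]$, and let $B$ be a Bernstein polynomial of $f$ on $I\cap[-3T,3T]$. Put
\[
P(x):=B(x)+\si_0\Big(\frac x{2T}\Big)^n,\qquad n\equiv k\pmod2.
\]
The added term obeys the pattern on $I$, and its absolute value is at most $2^{-n}$ on $[-T,T]$. For large $n$, its derivatives of orders up to $\deg B$ exceed those of $B$ in absolute value when $|x|\ge3T$. So $P\in\F$ for large $n$, as required.
\end{proof}

\subsection{Relations with earlier results}\label{sec:rel}

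Let $S=\{k,\dots,n+1\}$ with $k\ge1$, and let all $\si_i=1$. Then $\F$ is the cone $\F_+^{k:n}$ of \cite{Pin}; for $n=0$ we use monotone functions regularized as in Section~\ref{sec:def}. The only admissible node set is $\{a\}$, and $G_{\{a\}}\mu(x)=\mu((a,x])$. In the notation of \cite{Pin}, the elementary polynomials are the functions $p_{a,z;0:k:j}$ with $p_{a;k,j}<\infty$, and the elementary splines are the functions $p^+_{t;0,n}$ modulo $\PP^{<k}$. So Theorem~\ref{th:dual} contains the description of the dual cone in \cite[Section~5]{Pin}.

That description requires the integrals of all the functions considered to exceed $-\infty$. When $k=n+1$ is odd and $a\notin I$, this forces one either to shrink the cone or to use only measures that vanish near $a$. Theorem~\ref{th:dual} has no such exception. Also, \eqref{eq:taylor} is an exact counterpart of the approximate expansion in \cite[Section~4]{Pin}. Exactness is possible because each spline is corrected by a member of $\PP^{<k}$.

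Several ingredients of our proofs are classical. The sign rule in Lemma~\ref{lem:sign} is familiar for Green functions of disconjugate equations \cite{Cop}, and zeros at singular endpoints go back to Levin \cite{Lev}. Polynomials touching a function in a maximal number of points are a standard tool in the theory of Tchebycheff systems \cite{Kar,KS}. A related separation theorem for higher-order convex and concave functions is due to W\k{a}sowicz \cite{Was}.

Infinite patterns with consecutive orders and equal signs were studied for generalized derivatives in \cite{KZ,AZ69,Stu}. The compact set used for Theorem~\ref{th:inf}(ii) is a cap in the sense of Choquet \cite{Phe}. Condition \eqref{eq:pure} is modeled on the usual criterion for extremality in Martin boundary theory; see \cite{Dyn}.

\section{Illustrations and applications}\label{sec:ill}

The gauges in this section are unit.

\subsection{A finite pattern with a gap}

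\begin{corollary}\label{cor:14}
Let $\xi$ and $\eta$ have finite third absolute moments. The inequality $\E f(\xi)\ge\E f(\eta)$ holds for all nondecreasing $f\in C^2(\R)$ with convex $f''$ for which the expectations exist if and only if it holds for the functions \eqref{eq:example}.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:14}]
Take $S=\{1,4\}$ with both signs positive, so that $m_0=3$. By Remark~\ref{rem:unit}, the finite functions $\pi_Y$ are $1$ and $(x-c)^2/2$. The admissible sets with finite kernels are $\{-\infty,-\infty,-\infty\}$ and $\{-\infty,c,c\}$. By \eqref{eq:explicit}, $2G_X\delta_t$ equals $(x-t)_+^2$ for the first set, and also for the second if $t\ge c$. For the second set and $t<c$, it equals $(x-c)^2-(t-x)_+^2$. Integrate once and apply Theorem~\ref{th:dual}.
\end{proof}

By Theorem~\ref{th:rays}, each member of the two-parameter family in \eqref{eq:example} is extreme modulo constants.

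\subsection{Two infinite patterns}

Let $\F$ consist of the smooth functions on $\R$ with $f^{(2j)}\ge0$ for all $j\ge1$. This pattern is free, and its admissible sets without infinite nodes are the sets $\{c,c\}$. Let $\xi$ and $\eta$ be bounded. By Theorem~\ref{th:unit}(II), \eqref{eq:dom} holds if and only if $\E\xi=\E\eta$ and $\E P(\xi)\ge\E P(\eta)$ for every monic polynomial $P$ of degree $2q$, $q\ge1$, such that each of $P'',P^{(4)},\dots,P^{(2q-2)}$ has a multiple real zero.

Finally, take the completely convex functions on $[0,1]$, defined by $(-1)^jf^{(2j)}\ge0$ for all $j\ge0$. The only admissible node set is $\{0,1\}$. The primitive elementary polynomials are the lifts of $x$ and $1-x$, which are the Lidstone polynomials up to sign. By Theorem~\ref{th:unit}(II), they alone determine the dual cone, although $\F$ also contains the flat function $\sin\pi x$. This agrees with the representation of Boas \cite{Boa}.

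\end{document}
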